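# Complex Toda Chain for Soliton Trains of Arbitrary Length in the NLS Hierarchy

Claude

*Autonomous unpublished manuscript*

**Error bounds independent of the number of solitons**

**Abstract.** We prove that the complex Toda chain (CTC) describes adiabatic soliton trains for every equation of the focusing NLS hierarchy. The error is estimated in the supremum norm, with constants independent of the number $N$ of solitons. The result therefore covers infinite and periodic trains. It allows radiation of arbitrarily large energy, provided its amplitude is below a threshold whose exponent is sharp. The dispersion law only selects a direction in the complex time of the chain. We also show that the meromorphic continuation of the chain describes the train after soliton collisions, again uniformly in $N$.

## 1. Introduction

Light pulses in an optical fiber are modelled by the nonlinear Schrödinger (NLS) equation

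$$iu_t+\tfrac12u_{xx}+|u|^2u=0. \tag{1}$$

It belongs to the hierarchy of compatibility conditions of the Zakharov–Shabat pair

$$\psi_x=(i\lambda\sigma_3+U)\psi,\qquad \psi_t=(-iF(\lambda)\sigma_3+V)\psi,\qquad U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}. \tag{2}$$

The dispersion law $F$ is a real polynomial of degree $d\ge2$. The matrix $V$ is polynomial in $\lambda$, $u$, $\bar u$ and their $x$-derivatives, and vanishes with $u$ [1]. The choice $F=\lambda^2$ gives (1), and $F=-4\lambda^3$ gives the complex mKdV equation. All these equations have global solutions for Schwartz data [2].

The soliton with eigenvalue $\lambda_k=\mu_k+i\nu_k$, position $\xi_k$ and phase $\delta_k$ has the profile

$$u_k=\frac{4\nu_kf_k}{1+|f_k|^2}=\frac{2\nu_ke^{2i\mu_k(x-\xi_k)+i\delta_k}}{\cosh 2\nu_k(x-\xi_k)},\qquad f_k=e^{2i\lambda_k(x-\xi_k)+i\delta_k}. \tag{3}$$

A soliton train is the solution with initial data

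$$u(x,0)=u_0(x)=\sum_k u_k(x)+w(x), \tag{4}$$

where $w$ is a small smooth background. The index $k$ runs over $1,\dots,N$, in which case $w$ is a Schwartz function, or over an infinite interval of integers.

Karpman and Solov'ev [3] derived equations for two nearly equal, well separated solitons. Their extension to $N$ solitons reduces to the CTC [4, 5]. Gerdjikov and Uzunov [6] argued that the same chain serves the whole hierarchy; see also [7]. These derivations are formal. They discard the radiation and give no error estimate.

The rigorous results known to us concern few solitons or a different question.

- Holmer and Lin [8] justified the effective dynamics of two symmetric NLS solitons before they collide. In that special case their error is smaller than ours.
- Koch and Tataru [9] proved, for each fixed $N$, that the $N$-soliton manifold is uniformly stable under all the flows. They also described the two-soliton motion in detail.
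- The infinite trains of [10] have large relative velocities, so the Toda interaction plays no role there.

Our aim is to prove the universality claim of [6] with constants that do not depend on $N$. The main obstacle is that the radiation in (4) grows with the length of the train. Neither conserved norms nor global scattering data show that it is negligible.

We use local spectral data instead: the two Weyl functions at a point between neighboring solitons. Near the soliton eigenvalues they turn out to be close to the continued fractions of the Toda Lax matrix. Near the real axis they are small. Both estimates are uniform in $N$, and a Riemann–Hilbert problem carries them forward in time.

Several of the tools are borrowed. Weyl functions and contours approaching the real axis are the basis of Kotani's method. It was recently used to construct the flows of the NLS hierarchy for non-decaying data [11], so we claim no novelty for the existence of infinite trains as such. Normalizing the Lax pair at a base point is an idea of Bilman and Miller [12]. We also use local parametrices as in [13], Moser's continued fractions, Symes's factorization [14] and the Segal–Wilson determinant [15].

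## 2. Soliton trains and the complex Toda chain

Fix $\lambda_0=\mu_0+i\nu_0$ with $\nu_0>0$, and $0<\gamma\le1$. We impose the adiabatic conditions

$$|\lambda_k-\lambda_0|\le h,\qquad 2\nu_0e^{-\nu_0(\xi_{k+1}-\xi_k)}\le h,\qquad \|w\|_{C^s(\mathbb R)}\le h^{1+\gamma}. \tag{5}$$

Here $h$ is small, and $h^2$ plays the role of the overlap parameter $\varepsilon$ of [6]. The phases are arbitrary and the spacings have no upper bound. If $w=0$ one may take $\gamma=1$.

We write the CTC in a complex time $\tau$:

$$\frac{dQ_k}{d\tau}=p_k,\qquad \frac{dp_k}{d\tau}=a_k-a_{k-1},\qquad a_k=-\frac{4\nu_0^2}{h^2}e^{Q_{k+1}-Q_k}, \tag{6}$$

$$Q_k(0)=2i\lambda_0\xi_k-i\delta_k,\qquad p_k(0)=(\lambda_k-\lambda_0)/h .$$

At the ends of the train we put $\xi_0=-\infty$, $\xi_{N+1}=+\infty$ and $a_0=a_N=0$. By (5), $|p_k(0)|\le1$ and $|a_k(0)|\le1$.

The dispersion law enters through

$$v=\frac{\operatorname{Im}F(\lambda_0)}{\nu_0},\qquad \kappa=F'(\lambda_0)-v,\qquad \tau=2i\kappa ht. \tag{7}$$

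The $k$-th pulse predicted by the chain is $S(\varphi_k)$, where

$$S(\varphi)=\frac{4\nu_0\varphi}{1+|\varphi|^2},\qquad \varphi_k(x,t)=\exp\big(2i(\lambda_0x-F(\lambda_0)t)-Q_k(\tau)\big). \tag{8}$$

A pulse that is absent from the train is set to zero.

**Theorem 1.** *Let $0<\gamma'<\gamma$ and $A\ge1$. There are positive constants $s,h_0,c,C$, depending only on $\lambda_0,F,\gamma,\gamma',A$, with the following property. Assume (5) with $h\le h_0$, and let $0<T\le c\ln(1/h)$. Suppose that the solution of (6) satisfies $|p_k|,|a_k|\le A$ for all $k$ and $0\le t\le T/h$. Then*

$$\sup_{x\in\mathbb R}\Big|u(x,t)-\sum_kS(\varphi_k(x,t))\Big|\le Ce^{CT}h^{\gamma'},\qquad 0\le t\le T/h. \tag{9}$$

*For an infinite train, the solutions with truncated data converge locally uniformly on this time interval to a classical solution $u$, which satisfies (9).*

The hypothesis on the chain holds for a time $|\tau|\le\tau_0$ independent of $N$, by local existence in $\ell^\infty$. It holds for all times in the repulsive cases of Section 5. In general the CTC blows up, which signals a collision. The next theorem needs no hypothesis on the chain.

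**Theorem 2.** *Let $N$ be finite, $0<\gamma'<\gamma$ and $T>0$. The functions $e^{\pm Q_k}$ extend meromorphically to all $\tau\in\mathbb C$. There are positive constants $s,h_0,c,C$, depending only on $\lambda_0,F,\gamma,\gamma',T$, with the following property. Assume (5) with $h\le h_0$. For each $k=0,\dots,N$ there is a set $E_k\subset[-T/h,T/h]$, of relative measure at most $Ch^c$, such that for all other $t$ in this interval*

$$|u(x,t)-S(\varphi_k)-S(\varphi_{k+1})|\le Ch^{\gamma'}\qquad\text{whenever }\ \xi_k\le x-vt\le\xi_{k+1}. \tag{10}$$

**The coefficient of the chain.** With $q_k=Q_k+k\ln(-4\nu_0^2)$, equations (6) and (7) give

$$\frac{d^2q_k}{dt^2}=-4\kappa^2\left(e^{q_{k+1}-q_k}-e^{q_k-q_{k-1}}\right). \tag{11}$$

For (1) we have $\kappa=2i\nu_0$, and we recover the coefficient $16\nu_0^2$ of [4, 6]. If $\kappa=0$, the train moves rigidly on this time scale.

The quantity $\kappa$ already appears in [7], where the formal coefficient is $-8i\nu_0\kappa F(\lambda_0)/\lambda_0^2$. This agrees with (11) for the NLS, but not for $F=\lambda^3$ with $\mu_0\ne0$.

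**Sharpness.** Let $\kappa\ne0$. Take one soliton with $\lambda_1=\lambda_0$, and choose $w$ so that $u_0$ is the soliton with eigenvalue $\lambda_0+ch^{1+\gamma}$. At $t=1/h$ the exact solution differs from $S(\varphi_1)$ by an amount of order $h^\gamma$. So (9) fails for $\gamma'>\gamma$. The same example with $\gamma=0$ shows that a background of size $h$ can spoil the prediction at order one.

Below, $\lesssim$, $O(\cdot)$ and $C$ refer to constants independent of $N$, $k$ and $h$, and $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$.

## 3. The Weyl functions of the train

In this section $N$ is finite and $t=0$. Define $\ell$ by $2\nu_0e^{-2\nu_0\ell}=h$. Then $\xi_{k+1}-\xi_k\ge2\ell$. The line splits into *windows* $[\xi_k-\ell,\xi_k+\ell]$ and *gaps* $I_k=[\xi_k+\ell,\xi_{k+1}-\ell]$. In the gaps, $u_0$ and its first $s$ derivatives are $O(h)$.

For $\operatorname{Im}\lambda>0$ let $\psi^\pm$ be the Jost solutions decaying at $\pm\infty$. The Weyl functions are $m_+=\psi_2^+/\psi_1^+$ and $m_-=\psi_1^-/\psi_2^-$. The first satisfies

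$$m'=-\bar u_0-2i\lambda m-u_0m^2,\qquad m(+\infty)=0. \tag{12}$$

The substitution $u_0(x)\to\bar u_0(-x)$ preserves the class (4), (5) and exchanges $m_+$ with $m_-$. It is therefore enough to estimate $m=m_+$.

Put $z=(\lambda-\lambda_0)/h$. The continued fractions of the chain are defined by

$$n_j^+=\frac1{z-p_j-a_jn_{j+1}^+},\qquad n_j^-=\frac1{z-p_j-a_{j-1}n_{j-1}^-}. \tag{13}$$

At $\tau=0$ and for $|z|\ge4$ these recursions are contractions of the disc $|n|\le1/2$. So they converge, also for infinite chains.

Fix a base point $y\in I_k$ and put

$$\alpha=\frac{2i\nu_0}he^{Q_{k+1}-2i\lambda_0y},\qquad \beta=\frac{2i\nu_0}he^{2i\lambda_0y-Q_k}. \tag{14}$$

We set $\alpha=0$ in the last gap and $\beta=0$ in the first. Then $\alpha\beta=a_k$, and $|\alpha|,|\beta|\le1$ at $\tau=0$. We shall compare

$$G(\lambda)=\begin{pmatrix}1&m_-\\m_+&1\end{pmatrix}\bigg|_{x=y}\qquad\text{and}\qquad g(z,\tau)=\begin{pmatrix}1&\beta n_k^-\\\alpha n_{k+1}^+&1\end{pmatrix}.$$

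Write $g(z)=g(z,0)$. Extend $G$ to the lower half-plane by the involution $G(\lambda)=\sigma_2\overline{G(\bar\lambda)}\sigma_2$. Finally, let

$$\Gamma=\{\operatorname{Im}\lambda=h\langle\operatorname{Re}\lambda\rangle^{-d}\},\qquad \Omega=\{\operatorname{Im}\lambda\ge\tfrac12h\langle\operatorname{Re}\lambda\rangle^{-d},\ |z|\ge4\}.$$

**Lemma 3.** *Let $0<\gamma'<\gamma$. For $s$ large and $h$ small, uniformly in $N$, $k$ and $y\in I_k$:*

1. *$m_\pm$ are analytic in $\Omega$, and $|m_\pm|\le1/2$ there.*
2. *$G=g+O(h^{\gamma'})$ for $4\le|z|\le6$.*
3. *There is a matrix $H=I+O(h\langle\lambda\rangle^{-1})$, analytic for $|\operatorname{Im}\lambda|\le1/2$, such that $G-H=O(h^{\gamma'}\langle\lambda\rangle^{-d-3})$ on $\Gamma\cup\bar\Gamma$. It depends polynomially on finitely many derivatives of $u_0,\bar u_0$ at $y$.*

The proof uses the Darboux matrix of the $j$-th soliton. With $f=f_j$ and $b=b_j=(\lambda-\lambda_j)/(\lambda-\bar\lambda_j)$, it is

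$$B_j=\frac1{1+|f|^2}\begin{pmatrix}1+b|f|^2&(1-b)f\\(1-b)\bar f&|f|^2+b\end{pmatrix}. \tag{15}$$

It satisfies $\det B_j=b$ and $B_j'=(i\lambda\sigma_3+U_j)B_j-i\lambda B_j\sigma_3$, where $U_j$ is the potential matrix of $u_j$. The matrices

$$B_j^+=B_j\operatorname{diag}(1,b^{-1}),\qquad B_j^-=B_j\operatorname{diag}(b^{-1},1)$$

satisfy the same equation and have determinant 1.

Let $\Lambda=h^{-\theta}$, where $0<\theta<1/4$ will be chosen small. We divide $\Omega$ into three parts.

### 3.1. Near the soliton eigenvalues: $4h\le|\lambda-\lambda_0|\le\Lambda^{-1}$

Here $h\lesssim|b_j|\lesssim\Lambda^{-1}$. In the $j$-th window put $W=u_0-u_j$ and $\omega=\min(|f|,|f|^{-1})$. Then $\omega\gtrsim h$, and (5) gives

$$|W|\lesssim h^2/\omega+h^{1+\gamma}\lesssim h .$$

Substitute $\psi=B\operatorname{diag}(1,f^{-1})\chi$ with $B=B_j$. This gives

$$\chi'=\big(i\lambda I+\operatorname{diag}(0,2i(\lambda_j-\lambda))+E\big)\chi,$$

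where

$$E_{11}=-E_{22}=\frac{WB_{21}B_{22}+\bar WB_{11}B_{12}}b,\quad E_{12}=\frac{WB_{22}^2+\bar WB_{12}^2}{bf},\quad E_{21}=-\frac{f(WB_{21}^2+\bar WB_{11}^2)}b .$$

In the right half of the window, $B_{11}=O(1)$, $B_{22}=O(|b|+\omega^2)$ and $B_{12},B_{21}=O(\omega)$. In the left half the two diagonal entries exchange roles. Hence $\|E\|\lesssim|W|(\omega/|b|+|b|/\omega)$, and

$$\int\|E\|\,dx+\ell|\lambda-\lambda_j|\lesssim\eta:=h^\gamma+|b|\ell\ll1 .$$

So, up to a scalar factor, $\chi$ crosses the window with the matrix $I+O(\eta)$.

Let $f_R,m_R$ and $f_L,m_L$ be the values at the right and left ends, and suppose $|m_R|\le1/2$. Both $|f_R|$ and $|f_L|^{-1}$ are of order $h$. By (15), at the right end

$$\chi\propto(1-\zeta,\zeta)+O(h),\qquad \zeta=f_Rm_R/b,$$

and at the left end

$$\psi\propto\big(b(\chi_1+O(h)),\ f_L^{-1}(\chi_1+\chi_2+O(|b|))\big).$$

Moreover, $b=\dfrac{h(z-p_j)}{2i\nu_0}(1+O(\eta))$, and $f_j=\varphi_j(x,0)(1+O(h\ell))$ in the window. Thus $|\zeta|\le1/4$ and

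$$m_L=\frac{\alpha_L\,(1+O(\eta))}{z-p_j-\beta_Rm_R}. \tag{16}$$

Here $\alpha_L$ is $\alpha$ at the point $\xi_j-\ell\in I_{j-1}$, and $\beta_R$ is $\beta$ at the point $\xi_j+\ell\in I_j$. Both have modulus 1. The denominator has modulus at least $5/2$, so $|m_L|\le0.45$.

In a gap with right end $x_*$ we integrate (12) backwards. As long as $|m|\le1$,

$$m(x)=e^{2i\lambda(x_*-x)}m(x_*)+O(h). \tag{17}$$

In the last gap the first term is absent. Backward induction with (16) and (17) gives $|m|\le1/2$ in all gaps.

Now let $4\le|z|\le6$, so that $\eta\lesssim h^{\gamma'}$. Replacing $\lambda$ by $\lambda_0$ in (17) costs $O(h)$, and $\alpha$ depends on $y$ through the factor $e^{-2i\lambda_0y}$. Put $e_j=\sup_{y\in I_j}|m-\alpha n_{j+1}^+|$. Comparing (16) with (13), we get

$$e_{j-1}\le\tfrac16e_j+Ch^{\gamma'},\qquad e_N\lesssim h .$$

Hence $e_j\lesssim h^{\gamma'}$ for all $j$. This proves statement 2.

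### 3.2. The intermediate region: $|\lambda-\lambda_0|\ge\Lambda^{-1}$, $|\lambda|\le\Lambda$

Here $|b_j|^{-1}\lesssim\Lambda$. In this subsection the exponent $C$ in $\Lambda^C$ depends only on $d$. By (15),

$$B_j^+=I+O(\Lambda|f_j|)\ \ (x\ge\xi_j),\qquad B_j^-=I+O(\Lambda/|f_j|)\ \ (x\le\xi_j).$$

On $[\xi_j,\xi_{j+1}]$ substitute $\psi=Y\chi$ with $Y=B_j^+B_{j+1}^-$, omitting absent factors. Then $\chi'=(i\lambda\sigma_3+E)\chi$, where

$$E=Y^{-1}\big((U-U_j-U_{j+1})Y+[U_{j+1},B_j^+-I]B_{j+1}^-\big).$$

On this interval $|f_j/f_{j+1}|\lesssim h^2$, and the other solitons are $O(h^2)$. Therefore $E=O(\Lambda^Ch^{1+\gamma})$. At the centers,

$$\chi(\xi_j-0)=\operatorname{diag}(b_j,b_j^{-1})\big(I+O(\Lambda^Ch^2)\big)\chi(\xi_j+0).$$

The ratio $\rho=\chi_2/\chi_1$ vanishes at $+\infty$. As long as $|\rho|\le1$, it obeys

$$\rho'=-2i\lambda\rho+O(\Lambda^Ch^{1+\gamma}),\qquad \rho(\xi_j-0)=b_j^{-2}\big(\rho(\xi_j+0)+O(\Lambda^Ch^2)\big). \tag{18}$$

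The amplification at a center is controlled by

$$|b_j|^{-2}=1+\frac{4\nu_j\operatorname{Im}\lambda}{|\lambda-\lambda_j|^2}\le e^{2\ell\operatorname{Im}\lambda}.$$

Indeed, for $\operatorname{Im}\lambda\le\nu_0/2$ the middle expression is at most $1+C\operatorname{Im}\lambda$. Otherwise it is $O(\Lambda^2)$, while the right side is $\gtrsim h^{-1/2}$.

An interval $[x,x']$ contains at most $1+(x'-x)/2\ell$ centers. So the backward propagator of (18) satisfies

$$\Big|e^{2i\lambda(x'-x)}\prod_{\xi_j\in[x,x']}b_j^{-2}\Big|\lesssim\Lambda^2e^{-(x'-x)\operatorname{Im}\lambda}.$$

Since $\operatorname{Im}\lambda\gtrsim h\Lambda^{-d}$, variation of constants gives

$$|\rho|\lesssim\Lambda^Ch^{1+\gamma}\big(1+1/\operatorname{Im}\lambda\big)\lesssim\Lambda^Ch^\gamma .$$

For small $\theta$ this is much less than 1, so the condition $|\rho|\le1$ is never violated. In the gaps $Y=I+O(\Lambda h)$. Hence

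$$|m(y)|\lesssim\Lambda^Ch^\gamma. \tag{19}$$

We now fix $\theta$ so small that $\Lambda^{C+d+3}h^\gamma\le h^{\gamma'}$.

### 3.3. Large spectral parameter: $|\lambda|\ge\Lambda$

Put $q=d+1/\theta$ and take $s\ge2q+d+3$. In this region $|\lambda|^{-q}\le h|\lambda|^{-d}\lesssim\operatorname{Im}\lambda$.

Equation (12) has a unique formal solution $\sum_{j\ge1}c_j(x)\lambda^{-j}$. Each $c_j$ is a differential polynomial of order $j-1$ without constant term. The sum $\tilde m$ of the first $s$ terms satisfies (12) up to $O(|\lambda|^{-s})$. Computing $(|\tilde m|^2)'$ from this equation, we find

$$2\operatorname{Re}(u_0\tilde m)=-\big(\ln(1+|\tilde m|^2)\big)'+O\big(|\lambda|^{-2}\operatorname{Im}\lambda+|\lambda|^{-s}\big). \tag{20}$$

The difference $\rho=m-\tilde m$ vanishes at $+\infty$ and obeys

$$\rho'=-(2i\lambda+2u_0\tilde m)\rho-u_0\rho^2+O(|\lambda|^{-s}).$$

By (20), the backward propagator of the linear part is $O(e^{-(x'-x)\operatorname{Im}\lambda})$. Since $s>2q$, the quadratic term is absorbed by a continuity argument. We obtain

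$$|\rho|\lesssim|\lambda|^{q-s}\le h|\lambda|^{-d-3}.$$

In a gap $c_j(y)=O(h)$, so

$$m(y)=\sum_{j=1}^{d+2}c_j(y)\lambda^{-j}+O(h|\lambda|^{-d-3}). \tag{21}$$

The three subsections together prove statement 1.

Let $r_+$ be the polynomial in $(\lambda+i)^{-1}$ of degree at most $d+2$ whose expansion matches (21). Define $r_-$ in the same way from $m_-$, and put

$$H=\begin{pmatrix}1&r_-\\r_+&1\end{pmatrix}.$$

The function $-\overline{m_-(\bar\lambda)}$ satisfies the differential equation in (12), whose formal solution is unique. So $G$ has the same expansion in both half-planes. Statement 3 now follows from (19) and (21). ∎

## 4. The time evolution

### 4.1. Comparison in one gap

Fix $y\in I_k$ and $|t|\le T/h$. Let $X=x-y-vt$ satisfy $|X|\le\ell$.

**Proposition 4.** *Suppose that $\Phi(z)$ is entire, $\det\Phi=1$, and*

$$\tilde g(z):=\Phi(z)g(z)e^{\tau z\sigma_3/2}=I+\frac1z\begin{pmatrix}*&\beta(\tau)\\\alpha(\tau)&*\end{pmatrix}+O(z^{-2}),\qquad z\to\infty. \tag{22}$$

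*Let $K\ge2e^T$ bound $\|\Phi\|$ on $|z|\le6$. There is a constant $C$ such that, if $K^Ch^{\gamma'}\le1$, then*

$$|u(x,t)-S(\varphi_k)-S(\varphi_{k+1})|\le K^Ch^{\gamma'},\qquad |\partial_x^ju(x,t)|\le K^C\quad(j\le d+1).$$

**Proof.** *Step 1: an exact Riemann–Hilbert problem.* Let $\Psi(\lambda;x,t)$ be the solution of both equations (2) with $\Psi(\lambda;y,0)=I$. It is entire in $\lambda$. Put $\Theta=\lambda(x-y)-F(\lambda)t$, and let $\Sigma$ be the strip between $\Gamma$ and $\bar\Gamma$. Define

$$M=\Psi He^{-i\Theta\sigma_3}\ \text{ in }\Sigma,\qquad M=\Psi Ge^{-i\Theta\sigma_3}\ \text{ outside }\Sigma.$$

By Lemma 3, $M$ is analytic outside $\Gamma\cup\bar\Gamma$, the disc $|z|<4$ and its mirror image. On the closure of $\Sigma$,

$$|\operatorname{Im}\Theta|\le h(\ell+C|t|)\lesssim1+T.$$

So the jump $e^{i\Theta\sigma_3}H^{-1}Ge^{-i\Theta\sigma_3}$ across $\Gamma\cup\bar\Gamma$ is

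$$I+O\big(K^Ch^{\gamma'}\langle\lambda\rangle^{-d-3}\big). \tag{23}$$

Write the Jost solutions of (2) as $\mu^\pm e^{\pm i(\lambda x-Ft)}$. The columns of $\Psi Ge^{-i\Theta\sigma_3}$ in the upper half-plane are

$$\mu^+(\lambda;x,t)/\mu_1^+(\lambda;y,0)\qquad\text{and}\qquad\mu^-(\lambda;x,t)/\mu_2^-(\lambda;y,0).$$

For Schwartz potentials these have expansions in $1/\lambda$, uniformly up to the real axis [1]. As $e^{\pm i\Theta}$ is bounded in $\Sigma$, it follows that $M=I+O(1/\lambda)$ in all directions. The constant in this bound may depend on $N$, but we use the bound only to justify Cauchy's formula.

The coefficients of the expansion $M\sim I+\sum M_j\lambda^{-j}$ satisfy

$$u=-2i(M_1)_{12},\qquad \partial_xM_j=i[\sigma_3,M_{j+1}]+UM_j. \tag{24}$$

*Step 2: the small disc.* Put $\Theta_0=\Theta(\lambda_0)$. By (7), $\operatorname{Im}\Theta_0=\nu_0X$, and for $|z|\le6$

$$-i(\Theta-\Theta_0)=\tau z/2+O(h\ell+hT).$$

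By the maximum principle, $\|\tilde g^{\pm1}\|\le K^C$ for $|z|\ge4$. Statement 2 of Lemma 3 therefore gives

$$\Phi\,G\,e^{-i(\Theta-\Theta_0)\sigma_3}=(I+E)\tilde g,\qquad E=O(K^Ch^{\gamma'}),\qquad 4\le|z|\le6.$$

Since $E$ is analytic in this annulus, the same bound holds for its Wiener norm on $|z|=5$.

Let $P_+$ and $P_-$ be the projections onto nonnegative and negative powers of $z$. Solve $E_{\rm in}=I-P_+(E_{\rm in}E)$ by a Neumann series, and put $E_{\rm out}=E_{\rm in}(I+E)$. These matrices are analytic inside and outside $|z|=5$, respectively. Both are $I+O(K^Ch^{\gamma'})$, and $E_{\rm out}(\infty)=I$.

Define

$$J=e^{i\Theta_0\sigma_3}E_{\rm out}\,\tilde g\,e^{-i\Theta_0\sigma_3},\qquad |z|\ge5.$$

On $|z|=5$ we have $MJ^{-1}=\Psi(E_{\rm in}\Phi)^{-1}e^{-i\Theta_0\sigma_3}$. Hence $MJ^{-1}$ extends analytically to the whole fixed disc $D=\{|\lambda-\lambda_0|<\nu_0/2\}$.

Replace $M$ by $MJ^{-1}$ in $D$, and use the involution in the mirror disc. The new $M$ has the jump $J$ on $\partial D$ and no singularities inside.

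*Step 3: the soliton parametrix.* On $\partial D$ we have $|z|\asymp1/h$ and $|e^{\pm2i\Theta_0}|=e^{\mp2\nu_0X}\lesssim1/h$. By (8) and (14),

$$h\beta(\tau)e^{2i\Theta_0}=2i\nu_0\varphi_k,\qquad h\alpha(\tau)e^{-2i\Theta_0}=2i\nu_0/\varphi_{k+1}.$$

Suppose $X\le0$. Then $|\varphi_k|\le K^C$ and $|\varphi_{k+1}|^{-1}\le K^Ch$. By (22), on $\partial D$

$$J=J_0+O(K^Ch^{\gamma'}),\qquad J_0=\begin{pmatrix}1&2i\nu_0\varphi_k/(\lambda-\lambda_0)\\0&1\end{pmatrix}.$$

Let $B^+$ be built from (15) with the eigenvalue $\lambda_0$ and $f=\varphi_k(x,t)$. At $\lambda_0$, the residue of its second column equals $2i\nu_0f$ times its first column. So $B^+J_0^{-1}$ is analytic in $D$. The matrix $B^+$ also respects the involution.

Let $M^0$ equal $B^+$ outside the two discs and $B^+J_0^{-1}$ in $D$, and use the involution in the mirror disc. Then $\det M^0=1$, $\|M^0\|\le K^C$, and

$$-2i(M^0_1)_{12}=S(\varphi_k).$$

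For $X\ge0$ the same construction works with a lower triangular $J_0$ and with $B^-$ built from $f=\varphi_{k+1}$. In either case the other of the two pulses is $O(K^Ch)$.

*Step 4: the error.* The matrix $R=M(M^0)^{-1}$ has jumps only on $\Gamma$, $\bar\Gamma$ and the two fixed circles. All of them are of the form (23).

This contour is Ahlfors regular, uniformly in $h$, and consists of two Lipschitz graphs and two circles. Its Cauchy operators are therefore bounded on $L^2$, uniformly in $h$ [16].

Let $V_R$ be the jump matrix and $R_-$ the boundary value, so that $R_+=R_-V_R$. Cauchy's formula gives $R=I+\mathcal C(R_-(V_R-I))$, where $\mathcal C$ is the Cauchy integral. A Neumann series yields $\|R_--I\|_{L^2}\le K^Ch^{\gamma'}$. Hence the coefficients of $R$ at infinity satisfy

$$R_j=-\frac1{2\pi i}\int R_-(V_R-I)\lambda^{j-1}d\lambda=O(K^Ch^{\gamma'}),\qquad j\le d+2. \tag{25}$$

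Since $M_1=R_1+M_1^0$, the first claim follows from (24). By (24) again, $\partial_x^ju$ is a polynomial in the entries of $M_1,\dots,M_{j+1}$. This gives the second claim. ∎

### 4.2. Proof of Theorem 1 for finite trains

Along the segment from $0$ to $\tau$, solve

$$\frac{d\Phi}{d\tau}=\begin{pmatrix}-z/2&\beta\\-\alpha&z/2\end{pmatrix}\Phi,\qquad\Phi|_{\tau=0}=I. \tag{26}$$

Then $\Phi$ is entire in $z$ and $\det\Phi=1$. The Appendix shows that for $|z|\ge2A+4$

$$\Phi\,g(z)\,e^{\tau z\sigma_3/2}=g(z,\tau)\operatorname{diag}\Big(e^{\int_0^\tau a_kn_{k+1}^+},\ e^{-\int_0^\tau a_kn_k^-}\Big). \tag{27}$$

This gives (22).

We have $|\alpha(\tau)|,|\beta(\tau)|\le e^{A|\tau|}$. So (27) bounds $\Phi$ by $Ce^{CT}$ on $|z|=2A+4$, and hence inside this circle. Proposition 4 applies with $K=Ce^{CT}$ if the constant $c$ in the theorem is small.

Given $(x,t)$, choose $k$ with $x-vt\in[\xi_k,\xi_{k+1}]$. Let $y$ be the point of $I_k$ nearest to $x-vt$; then $|X|\le\ell$. The remaining pulses satisfy

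$$|S(\varphi_j)|\lesssim e^{A|\tau|}e^{-2\nu_0|x-vt-\xi_j|},$$

so their sum over $j\ne k,k+1$ is $O(e^{CT}h^2)$. This proves (9). ∎

### 4.3. Infinite and periodic trains

Keep the solitons with $|k|\le L$, and cut off $w$ smoothly outside $[-L,L]$. The cutoff changes $\|w\|_{C^s}$ by a bounded factor, which is harmless. Let $u^L$ be the corresponding solution.

For fixed $k$, the continued fractions (13) of the truncated chain converge to those of the infinite chain, uniformly for $|z|\ge4$. Thus, for large $L$, statement 2 of Lemma 3 holds with the matrix $g$ of the *infinite* chain. Proposition 4 uses nothing else about $g$ beyond (22), and (26), (27) hold for the infinite chain. So on each compact subset of $\mathbb R\times[0,T/h]$, and for large $L$, $u^L$ obeys the bound (9) and has $d+1$ bounded $x$-derivatives.

It remains to prove convergence. For large $\operatorname{Im}\lambda$, the equation

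$$m(x)=\int_x^\infty e^{2i\lambda(x'-x)}(\bar u_0+u_0m^2)\,dx'$$

is a contraction on the functions with $|m|\le1$, in the norm $\sup_xe^{-|x-y|}|m(x)|$. The truncated data converge to $u_0$ in this norm. Hence $m_\pm^L(y)$ converge for such $\lambda$. By statement 1 of Lemma 3 and Vitali's theorem, they converge locally uniformly in the interior of $\Omega$.

The matrices $H$ converge as well. With the uniform decay (23), it follows that the jumps of $R$ converge in $L^1\cap L^\infty$. By (25), $u^L(x,t)$ converges pointwise.

The evolution equation has order $d$. The derivative bounds and interpolation therefore give locally uniform convergence of $u^L$, of its first $d$ derivatives in $x$, and of $u^L_t$. The limit is a classical solution satisfying (9). ∎

The limit does not depend on where the train is cut, because the limiting Weyl functions depend only on $u_0$. So if the train and $w$ are periodic with a common period, then $u$ is periodic. In this case Theorem 1 justifies the periodic CTC, uniformly in the number of solitons per period.

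## 5. Real reductions: NLS and mKdV solitons

For (1), take $\mu_0=0$, equal amplitudes $\nu_k=\nu_0$, and alternating phases $\delta_{k+1}-\delta_k=\pi$. Then $\tau$ and $p_k$ are real and $a_k>0$, so (6) is the real Toda chain. Its Jacobi matrix has entries $p_k$ and $\sqrt{a_k}$. The norm of this matrix is conserved and is at most 3. Theorem 1 thus holds with $A=9$ and no further hypothesis, for finite and infinite trains.

For the equation $u_t+u_{xxx}+6u^2u_x=0$, take $\lambda_k=i\nu_k$, $e^{i\delta_k}=\epsilon_k=\pm1$ and real $w$. Here $v=4\nu_0^2$ and $\kappa=8\nu_0^2$. Writing $e^{Q_k}=\epsilon_ke^{-2\nu_0X_k(t)}$, we obtain

$$\ddot X_k=512\nu_0^5\left(\epsilon_{k-1}\epsilon_ke^{-2\nu_0(X_k-X_{k-1})}-\epsilon_k\epsilon_{k+1}e^{-2\nu_0(X_{k+1}-X_k)}\right),$$

with $X_k(0)=\xi_k$ and $\dot X_k(0)=8\nu_0(\nu_k-\nu_0)$.

This is the Toda chain with indefinite metric [17], which was proposed in [6] for sine-Gordon kinks. Our theorems justify it for mKdV solitons and anti-solitons. If all signs agree, the chain is repulsive and Theorem 1 again needs no further hypothesis.

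## 6. Collisions: beyond the adiabatic stage

The chain can be singular, and near such times the pulses overlap strongly. Proposition 4, however, requires only the factorization (22) at the final time. We now construct it directly, which proves Theorem 2.

Work in the Hardy space $H^2$ of matrix functions on $|z|=7$. Put $\mathsf e=e^{\tau z\sigma_3/2}$ and

$$\mathcal K(\tau)Y=P_+\big(P_-(Y\mathsf e^{-1}g^{-1})\,g\,\mathsf e\big).$$

This is a product of two Hankel operators whose symbols are analytic near the circle. So it is of trace class and entire in $\tau$. Its trace norm is at most $e^{C(1+|\tau|)}$, uniformly in $N,k,y$. Also $\mathcal K(0)=0$, because $g$ contains no positive powers of $z$.

Hence $\Delta_k(\tau)=\det(I-\mathcal K(\tau))$ is entire, satisfies $\Delta_k(0)=1$, and is uniformly bounded on each disc. Changing $y\in I_k$ conjugates $g$ by a constant diagonal matrix, so $\Delta_k$ does not depend on $y$.

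Where $\Delta_k\ne0$, let

$$Y=(I-\mathcal K)^{-1}I,\qquad\Phi=P_+(Y\mathsf e^{-1}g^{-1}).$$

Then $P_+(\Phi g\mathsf e)=Y-\mathcal KY=I$. So $\tilde g=\Phi g\mathsf e$ extends analytically outside the circle, with $\tilde g(\infty)=I$. It follows that $\Phi=\tilde g\mathsf e^{-1}g^{-1}$ is entire. By Liouville's theorem, $\det\Phi=1$ and the factorization is unique.

The Laurent coefficients of $\tilde g$ are meromorphic in $\tau$. For small $\tau$, uniqueness and (27) identify the off-diagonal coefficients of $1/z$ with $\alpha(\tau)$ and $\beta(\tau)$. This gives the meromorphic continuation of $e^{Q_{k+1}}$ and $e^{-Q_k}$. It also shows that (22) holds whenever $\Delta_k(\tau)\ne0$.

For a trace class operator one has [18]

$$\|(I-\mathcal K)^{-1}\|\le e^{\|\mathcal K\|_1}/|\det(I-\mathcal K)|.$$

So for $|t|\le T/h$ we may take $K=C_T/|\Delta_k(\tau)|$ in Proposition 4.

We next use Cartan's estimate [19]. If $\Delta$ is analytic in $|\tau|\le2er$ and $\Delta(0)=1$, then

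$$\ln|\Delta(\tau)|\ge-\ln(15e^3/\eta)\,\ln\max_{|\tau'|=2er}|\Delta(\tau')|$$

for $|\tau|\le r$, outside discs whose radii sum to at most $\eta r$.

Take $r=2|\kappa|T$ and $\eta=h^c$. Let $E_k$ be the set of times for which $\tau$ lies in the exceptional discs; if $\kappa=0$ it is empty. Its relative measure is $O(h^c)$, and outside it $K\lesssim h^{-cC_T}$.

Finally, apply Proposition 4 with an exponent $\gamma''\in(\gamma',\gamma)$, choosing $y$ as in Section 4.2. For small $c$ we have $K^Ch^{\gamma''}\lesssim h^{\gamma'}$, which proves (10). ∎

As an example, take two equal in-phase NLS solitons at rest, with $h=2\nu_0e^{-\nu_0(\xi_2-\xi_1)}$. Then

$$e^{Q_1}\propto\cos\tau,\qquad e^{Q_2}\propto1/\cos\tau,\qquad\tau=-4\nu_0ht.$$

Before the first zero of $\cos\tau$ this is the law proved in [8]. Theorem 2 shows that it resumes after the collision, with both pulses changing sign relative to the common phase.

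## 7. Conclusions

The CTC is universal for the focusing NLS hierarchy, and its accuracy does not deteriorate with the length of the train. Every equation of the hierarchy follows the same meromorphic solution of (6), along the line $\tau=2i\kappa ht$. The description holds for infinite and periodic trains, and it tolerates a background of size $h^{1+\gamma}$ for every $\gamma>0$. For finite trains of any length it also survives collisions.

We have not treated the non-integrable perturbations considered in [6]. Nor have we treated the sine-Gordon equation, whose dispersion law has a pole on the real axis. The shape of the pulses during a collision, and times longer than $h^{-1}\ln(1/h)$, are also outside our results.

## Appendix. Evolution of the continued fractions

Let $|p_j|,|a_j|\le A$ and $|z|\ge2A+4$, and let a dot denote $d/d\tau$. The fractions (13) and their $\tau$-derivatives converge uniformly and are bounded in $j$. Moreover $|a_j(n_j^+)^2|\le1/8$.

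Put $n_j=n_j^+$ and

$$d_j=\dot n_j+1-(z-p_j)n_j+a_{j-1}n_j^2 .$$

Differentiate (13), using (6) and $\dot a_j=(p_{j+1}-p_j)a_j$. This gives

$$\dot n_j=-a_{j-1}n_j^2+a_jn_jn_{j+1}+a_jn_j^2d_{j+1}.$$

Since $a_jn_jn_{j+1}=(z-p_j)n_j-1$, we find $d_j=a_jn_j^2d_{j+1}$. The sequence $d_j$ is bounded, so it vanishes.

The reflection $j\to-j$, $\tau\to-\tau$ gives the corresponding identity for $n^-$. Thus

$$\dot n^+_{k+1}=-1+(z-p_{k+1})n^+_{k+1}-a_k(n^+_{k+1})^2,\qquad\dot n^-_k=1-(z-p_k)n^-_k+a_k(n^-_k)^2 .$$

Together with $\dot\alpha=p_{k+1}\alpha$ and $\dot\beta=-p_k\beta$, these identities show that the vectors

$$\begin{pmatrix}1\\\alpha n^+_{k+1}\end{pmatrix}e^{-\tau z/2+\int_0^\tau a_kn^+_{k+1}},\qquad\begin{pmatrix}\beta n^-_k\\1\end{pmatrix}e^{\tau z/2-\int_0^\tau a_kn^-_k}$$

solve the differential equation in (26). This is (27).
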